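\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title{\bf Error thresholds for cellular-automaton decoders\\ with Coulomb attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\phi$-automaton decoders for the toric code, in which each anyon emits a scalar field that diffuses on a $D$-dimensional lattice, and all anyons simultaneously hop uphill with probability $1/2$. Herold, Campbell, Eisert and Kastoryano (2015) introduced these decoders and found numerical evidence that they have an error threshold. We prove that there is a threshold in every dimension $D\geq 3$ when the field velocity in round $t$ is $\lceil t^\kappa\rceil$ with $\kappa>2$. Below threshold, the code of side length $L$ is corrected within $\exp[(\log\log L)^{O(1)}]$ rounds with high probability. For $D\geq4$ a time-independent velocity of this same order also suffices. We further prove that the idealised decoder with potential $r^{-\alpha}$ has a threshold for every $\alpha>1$, as they predicted.
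\end{abstract}

\section{Introduction}

The \emph{toric code} \cite{Kitaev,DKLP} is the basic example of a topological quantum memory. Errors in this code reveal themselves through point-like defects called anyons, and the job of a decoder is to bring the anyons together in pairs without changing the encoded information. Since long-distance communication is slow and expensive, there has been much interest in decoders that are themselves cellular automata. Thresholds have been proved for hierarchical automata \cite{Harrington} and, more recently, for message-passing and other translation-invariant automata \cite{LakeOffline,SBL}.

This paper concerns a particularly simple proposal of Herold, Campbell, Eisert and Kastoryano \cite{HCEK}, in which the anyons attract one another through a discretised gravitational field. Each cell stores a single number and updates it by local averaging. The resulting motion is a random many-body system with a retarded long-range interaction, and to our knowledge the evidence that it has a threshold has so far been numerical.

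The decoder is defined as follows. An \textbf{error} is a set $E$ of edges of the torus $\T=(\Z/L\Z)^2$, and its \textbf{anyons} are the vertices of odd degree in $E$. When an anyon hops across an edge, that edge is added to the error modulo $2$, so that anyons landing on the same vertex annihilate in pairs. The error is \textbf{corrected} once no anyons remain and the resulting cycle is a sum of faces. A random error is \textbf{$p$-bounded} if $\P(F\subseteq E)\leq p^{|F|}$ for every set of edges $F$. This includes independent errors of rate $p$.

Fix $D\geq2$ and $\eta\in(0,1)$, and regard $\T$ as a coordinate plane of $(\Z/L\Z)^D$. The field $\phi$ is a function on this larger torus and is initially zero. Let
\[
\mathsf P\phi(x)=(1-\eta)\phi(x)+\frac{\eta}{2D}\sum_{y\sim x}\phi(y).
\]
Given positive integers $(v_t)_{t\geq1}$, called the \textbf{field velocities}, the \textbf{$\phi$-automaton} runs in rounds. Writing $A_t$ for the set of anyons at the start of round $t$, this round consists of two steps:
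\begin{enumerate}
\item The update $\phi\mapsto\mathsf P\phi+\mathbf 1_{A_t}$ is applied $v_t$ times. We call the result $\phi_t$.
\item Each anyon selects the neighbour in $\T$ at which $\phi_t$ is largest and hops to it with probability $1/2$. The hops are simultaneous and use fresh independent coins.
\end{enumerate}
We allow ties between neighbours to be broken arbitrarily. (In \cite{HCEK} a move requires a unique largest neighbour. Ties must be broken somehow, since otherwise a lone pair of diagonally adjacent anyons would never move.)

The simulations of \cite{HCEK} indicate a threshold of about $6.1\%$ when $D=3$ and $v_t=10\log^2L$, and of about $8.2\%$ when $D=2$ and $v_t$ grows linearly in $t$. The authors argued that the automaton works in three or more dimensions once the velocity is large enough. Our main result proves that there is a threshold in all of these dimensions.

\begin{thm}\label{thm:main}
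Let $D\geq3$, $\eta\in(0,1)$ and $\kappa>2$. There exist $p_0,a>0$ and $t_0<\infty$ such that the estimate
\begin{equation}\label{eq:main}
\P(\text{the error is not corrected by round }t)\leq L^2\exp\left[-e^{(\log t)^a}\right]
\end{equation}
holds for every $L$ and every $p_0$-bounded error in each of the following cases:
\begin{enumerate}
\item[(i)] $v_s=\lceil s^\kappa\rceil$ for every $s\geq1$, and $t_0\leq t\leq L^a$.
\item[(ii)] $D\geq4$, $v_s=v\leq\sqrt L$ for every $s\geq 1$, and $t_0\leq t\leq v^a$.
\end{enumerate}
\end{thm}

In case (i) the rules do not depend on $L$. Taking $t=L^a$ shows that the failure probability decays faster than any power of $L$, while taking $t=\exp[(2\log\log L)^{1/a}]$ bounds the running time. In case (ii) the rules do not depend on time, and the failure probability tends to zero as soon as $v\geq\exp[(\log\log L)^{2/a}]$.

\begin{remark}
Our theorem does not cover the two particular velocity schedules simulated in \cite{HCEK}. The case $D=2$, and the case $D=3$ with time-independent velocity, remain open. As in \cite{HCEK}, we also assume that no new errors arrive during decoding. Field-based decoders under ongoing noise were simulated in \cite{HKCE}, and Lake \cite{LakeOnline} has given a noise model for which power-law attraction has no threshold in that setting.
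\end{remark}

\noindent\textbf{Consequences for other decoders.}
The same authors also considered the \textbf{power-law decoder}, in which step 1 is replaced by setting $\phi_t(x)=\sum_{y\in A_t}|x-y|^{-\alpha}$. Here $|\cdot|$ is Euclidean distance on $\T$, and we interpret $0^{-\alpha}$ as any fixed number that is at least $4$. They predicted that the critical exponent for the existence of a threshold is $\alpha=1$. Our methods prove the positive half of this prediction.

\begin{thm}\label{thm:power}
For every $\alpha>1$ there exist $p_0,a>0$ and $t_0<\infty$ such that the power-law decoder satisfies \eqref{eq:main} for every $L$, every $p_0$-bounded error and every $t_0\leq t\leq L^a$.
\end{thm}

\noindent\textbf{About the proofs.}
Threshold proofs usually start from the fact that the decoder erases an isolated cluster of errors deterministically and in linear time. We have no such property here. Moreover, because the anyons move simultaneously, their potential energy need not be monotone. Our argument has three parts.
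\begin{itemize}
\item Section~\ref{sec:framework} records the properties of the potential that we need. The most important is that the restriction to a plane of a Green function in dimension $D\geq3$ is \emph{strictly} subharmonic.
\item Section~\ref{sec:erosion}, which contains the main new ideas, shows that $n$ anyons in a box of side $r$ annihilate in time $r\exp[(\log n)^{O(1)}]$. While the anyons are far apart, we obtain a submartingale by correcting the potential with the total strength of the forces. This is in the spirit of the Lyapunov functions for parallel threshold dynamics \cite{GO,GFP}. Once two anyons are close, we force an annihilation by prescribing only $(\log n)^{O(1)}$ coins.
\item Section~\ref{sec:multiscale} deduces the theorems by a multiscale analysis. We adapt the sparsity method of G\'acs \cite{Gacs}, which was applied to topological codes in \cite{Harrington,BH}. As in cumulative merging percolation \cite{MS}, our clusters carry additive weights. This lets us control the number of anyons in a cluster as well as its diameter.
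\end{itemize}

\section{The basic gradient framework}\label{sec:framework}

We first describe the motion of a finite set of anyons in $\Z^2$ when the field is close to equilibrium. Throughout the paper, $c$ and $C$ denote positive constants that may depend on the potential and on $D$, $\eta$ and $\kappa$. The letter $e$ denotes one of the four unit vectors $\pm e_1,\pm e_2$ when it is used as a direction.

\medskip\noindent\textbf{Regular potentials.}
Let $\alpha\geq1$. We call a function $\Phi:\Z^2\to(0,\infty)$ that is invariant under the lattice symmetries fixing the origin \textbf{regular with exponent $\alpha$} if the following hold.
\begin{enumerate}
\item[(P1)] There is $b>0$ such that, with $\Phi_0(z)=b|z|^{-\alpha}$, we have $\Phi(z)\sim\Phi_0(z)$ and
\[
\Phi(z+u)-\Phi(z)=u\cdot\nabla\Phi_0(z)+\tfrac12\,u^{T}\nabla^2\Phi_0(z)\,u+o(|z|^{-\alpha-2})
\]
as $|z|\to\infty$, for each fixed $u\in\Z^2$.
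\item[(P2)] $\sum_e(\Phi(z+e)-\Phi(z))>0$ for every $z\neq0$.
\item[(P3)] $\Phi(z-e_1)\geq\Phi(z+e_1)$ whenever $z_1\geq0$.
\end{enumerate}
By (P1), the first and second differences of $\Phi$ are $O((1+|z|)^{-\alpha-1})$ and $O((1+|z|)^{-\alpha-2})$ respectively. Since $\Delta\Phi_0=b\alpha^2|z|^{-\alpha-2}$, the sum in (P2) is at least $c|z|^{-\alpha-2}$ for every $z\neq0$.

Write $p_j$ for the $j$-step transition kernel of $\mathsf P$ on $\Z^D$.

\begin{lem}\label{lem:regular}
If $D\geq3$, the restriction of $\sum_{j\geq0}p_j$ to $\Z^2$ is regular with exponent $D-2$. The potential of the power-law decoder is regular with exponent $\alpha$ for every $\alpha\geq1$.
\end{lem}

\begin{proof}
The function $\sum_jp_j$ is a multiple of the Green function of simple random walk. By \cite{Uchiyama} it has the expansion $b|z|^{2-D}+(\psi(z/|z|)+o(1))|z|^{-D}$ with $\psi$ continuous, which implies (P1). It is also a multiple of $\int_0^\infty\prod_{i=1}^Dq_s(z_i)\,ds$, where $q_s$ is the kernel of continuous-time simple random walk on $\Z$. It is therefore strictly decreasing in each $|z_i|$, which gives (P3). Finally, it is harmonic at each $z\in\Z^2\setminus\{0\}$ and is strictly smaller at the neighbours of $z$ outside the plane than at $z$. This gives (P2).

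For the power law only (P2) needs proof, and the case $|z|=1$ holds because $\Phi(0)\geq4$. For $|z|>1$ it suffices by Jensen's inequality to take $\alpha=1$. Put $m=|z|^2+1$. The inequality $(1+u)^{-1/2}+(1-u)^{-1/2}\geq2+\frac34u^2$ gives
\[
\frac14\sum_e|z+e|^{-1}\geq m^{-1/2}\left(1+\frac{3(m-1)}{4m^2}\right).
\]
This exceeds $(m-1)^{-1/2}$ when $3(m-1)^2\geq2m^2$, which holds for $|z|^2\geq5$. At the remaining points $(1,1)$ and $(2,0)$ the averages are $0.72\ldots>2^{-1/2}$ and $0.55\ldots>1/2$.
\end{proof}

\noindent\textbf{Approximate ascent.}
Fix a regular potential $\Phi$. Given a finite set $A\subseteq\Z^2$ and $x\in A$, define the \textbf{gains}
\[
\gamma_x(e)=\sum_{y\in A\setminus\{x\}}\bigl[\Phi(x+e-y)-\Phi(x-y)\bigr]\qquad\text{and}\qquad\gamma_x=\max_e\gamma_x(e).
\]
Averaging over $e$ shows that
\begin{equation}\label{eq:gain}
\gamma_x\geq c\sum_{y\in A\setminus\{x\}}|x-y|^{-\alpha-2}.
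\end{equation}
An \textbf{$\eps$-ascent} is any process of the following form. In each round, each anyon $x$ is given a direction $e_x$ with $\gamma_x(e_x)\geq\gamma_x-\eps$, and these directions may depend arbitrarily on the past. Each anyon then moves to $x+\xi_xe_x$, where the $\xi_x\in\{0,1\}$ are fresh fair coins, and coinciding anyons annihilate in pairs.

In the rest of this section and in Section~\ref{sec:erosion}, $n$ and $r$ are integers such that
\begin{equation}\label{eq:standing}
n\text{ is sufficiently large},\qquad n\leq r\leq e^n,\qquad\text{and}\qquad\eps=n^{-2}r^{-\alpha-1}.
\end{equation}
We call $A$ an \textbf{$(n,r)$-set} if $|A|$ is even, $|A|\leq n$, and the horizontal and vertical widths of $A$ are both at most $r$.

\begin{lem}\label{lem:confine}
An $\eps$-ascent started from an $(n,r)$-set remains an $(n,r)$-set forever.
\end{lem}

\begin{proof}
By symmetry it suffices to consider the horizontal width over one round. If it is at most $r-2$, it is at most $r$ afterwards. Otherwise let $x$ be a rightmost anyon. By (P3), every other anyon contributes non-negatively to $\gamma_x(-e_1)-\gamma_x(e_1)$. By (P1), a leftmost anyon contributes at least $cr^{-\alpha-1}>\eps$. Thus $e_x\neq e_1$. Likewise no leftmost anyon moves left, so the width does not increase.
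\end{proof}

\section{Erosion of a single cluster}\label{sec:erosion}

The aim of this section is the following estimate.

\begin{prop}\label{prop:erosion}
There is an integer $m=m(\Phi)\geq1$ such that, under \eqref{eq:standing}, every $\eps$-ascent started from an $(n,r)$-set is empty after $r\exp[(\log n)^m]$ rounds with probability at least $1-e^{-n}$.
\end{prop}

Write $d(A)$ for the smallest distance between two points of $A$. The proof uses one lemma for large values of $d(A)$ and another for bounded values.

\begin{lem}[Approach]\label{lem:approach}
There is $d_0=d_0(\Phi)$ such that, from any non-empty $(n,r)$-set, the expected number of rounds until $d(A)\leq d_0$ is at most $Cn^{2\alpha+4}r$.
\end{lem}

\begin{lem}[Collision]\label{lem:collision}
From any $(n,r)$-set with $d(A)\leq d_0$, an annihilation occurs within $(\log n)^C$ rounds with probability at least $\exp[-(\log n)^C]$.
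\end{lem}

We deduce the proposition first and return to the lemmas afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:erosion}]
Divide time into blocks of $Cn^{2\alpha+4}r$ rounds, with $C$ sufficiently large. By Markov's inequality and Lemmas~\ref{lem:confine}, \ref{lem:approach} and~\ref{lem:collision}, a block that begins with a non-empty set contains an annihilation with conditional probability at least $q=\frac12\exp[-(\log n)^C]$. The wait for the next annihilation therefore exceeds $\lceil2n/q\rceil$ full blocks with probability at most $e^{-2n}$. At most $n/2$ annihilations are needed, so the claim follows by a union bound.
\end{proof}

The idea behind Lemma~\ref{lem:approach} is that simultaneous hops can lower the potential only by overshooting. Overshooting reverses the forces, and so creates a gain in the following round.

\begin{proof}[Proof of Lemma~\ref{lem:approach}]
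Define
\[
V=\sum_{\{x,y\}\subseteq A}\Phi(x-y),\qquad G=\sum_{x\in A}\gamma_x,\qquad\text{and}\qquad Z=56V+10G,
\]
where the first sum is over unordered pairs of distinct anyons. Suppose that $d=d(A)>d_0$, where $d_0\geq3$ is to be chosen, so that no annihilation occurs in the next round. We condition on the past, including the directions $e_x$, and use primes for values after the round.

For distinct $x,y\in A$ put $w_{xy}=b\alpha|x-y|^{-\alpha-2}$ and $\nu_{xy}=(x-y)/|x-y|$, so that
\[
\nabla\Phi_0(x-y)=-w_{xy}(x-y)\qquad\text{and}\qquad H_{xy}:=\nabla^2\Phi_0(x-y)=w_{xy}\bigl((\alpha+2)\nu_{xy}\nu_{xy}^T-I\bigr).
\]
Summing over ordered pairs of distinct anyons, set
\[
W=\sum w_{xy},\quad Y=\sum w_{xy}(\nu_{xy}\cdot e_x)^2,\quad Q=\sum e_x^TH_{xy}e_x,\quad X=\sum e_x^TH_{xy}e_y.
\]
The eigenvalues of $H_{xy}/w_{xy}$ are $\alpha+1$ in the direction $\nu_{xy}$ and $-1$ in the perpendicular direction. Applying $|st|\leq(s^2+t^2)/2$ in this eigenbasis gives the last of the relations
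\begin{equation}\label{eq:algebra}
0\leq Y\leq W,\qquad Q=(\alpha+2)Y-W,\qquad X\leq W+\alpha Y.
\end{equation}

We now derive three inequalities from (P1). In each of them, $o(W)$ is a term whose ratio to $W$ tends to zero as $d\to\infty$, uniformly in everything else. First, $V'-V$ equals $\sum_x\xi_x\gamma_x(e_x)$ plus a mixed second difference $-e_x^TH_{xy}e_y+o(w_{xy})$ for each unordered pair with $\xi_x=\xi_y=1$. Hence
\begin{equation}\label{eq:one}
\E[V'-V]\geq\tfrac12G-\tfrac18X-\tfrac12n\eps-o(W).
\end{equation}
Second, we bound $G'$ from below by testing the anyon that started at $x$ with the direction $-e_x$. If $z=x-y$ and $u=\xi_xe_x-\xi_ye_y$, then
\[
\bigl[\Phi(z+u-e_x)-\Phi(z+u)\bigr]+\bigl[\Phi(z+e_x)-\Phi(z)\bigr]=e_x^TH_{xy}(e_x-u)+o(w_{xy}).
\]
Since $\E[e_x-u]=(e_x+e_y)/2$, summing over ordered pairs gives
\begin{equation}\label{eq:two}
\E G'+G\geq\tfrac12(Q+X)-o(W).
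\end{equation}
Third, we average $\gamma_x(e)$ over the two directions perpendicular to $e_x$. The trace of $H_{xy}$ is $\alpha w_{xy}$, so
\begin{equation}\label{eq:three}
G\geq\tfrac12(\alpha W-Q)-o(W).
\end{equation}

By \eqref{eq:one} and \eqref{eq:two},
\[
\E[Z'-Z]\geq8G+5Q-2X-28n\eps-o(W).
\]
Let $\delta=1/(\alpha+1)$ and apply \eqref{eq:three} to $(8-\delta)G$. Since $\alpha W-Q\leq(\alpha+1)W$, we obtain
\[
\E[Z'-Z]\geq\delta G+(4\alpha W+Q-2X)-\tfrac12W-28n\eps-o(W).
\]
By \eqref{eq:algebra}, the term in parentheses is at least $(4\alpha-3)W+(2-\alpha)Y$. This is at least $W$, because $\alpha\geq1$ and $0\leq Y\leq W$. Thus, if $d_0$ is large enough,
\begin{equation}\label{eq:drift}
\E[Z'-Z]\geq\delta G-28n\eps.
\end{equation}

We next bound $G$ from below. Let $F_x=\sum_{y\neq x}\nabla\Phi_0(x-y)$. By (P1) we have $\gamma_x\geq|F_x|/\sqrt2-C\sum_yw_{xy}$, and together with \eqref{eq:gain} this gives $|F_x|\leq C\gamma_x$. Let $x_0,y_0$ be a closest pair, let $\nu=\nu_{x_0y_0}$, and let $A^+=\{x\in A:\nu\cdot x\geq\nu\cdot x_0\}$. The forces within $A^+$ cancel, so
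\[
CG\geq-\sum_{x\in A^+}\nu\cdot F_x=\sum_{x\in A^+}\sum_{y\in A\setminus A^+}w_{xy}\,\nu\cdot(x-y)\geq b\alpha d^{-\alpha-1}.
\]
As $d\leq2r$, it follows from \eqref{eq:standing} and \eqref{eq:drift} that $\E[Z'-Z]\geq cd^{-\alpha-1}$.

It remains to turn this into a bound on the hitting time. Each of $G$, $G'$ and $|V'-V|$ is non-negative and at most $C\sum|x-y|^{-\alpha-1}\leq CV/d$. Consequently $cd^{-\alpha}\leq Z\leq Cn^2d^{-\alpha}$ and, after increasing $d_0$, $|Z'-Z|/Z\leq C/d\leq1/2$. Put $\Psi=\log Z+n^{2\alpha}Z$. Since $\log(1+s)\geq s-s^2$ for $|s|\leq1/2$,
\[
\E[\Psi'-\Psi]\geq\frac{c}{n^2d}-\frac{C}{d^2}+\frac{cn^{2\alpha}}{d^{\alpha+1}}.
\]
If $d\geq2Cn^2/c$, the negative term is at most half of the first term. If $d<2Cn^2/c$, it is at most the third term, provided that $n$ is large. The drift of $\Psi$ is therefore at least $c/(n^2r)$ as long as $d>d_0$. On non-empty $(n,r)$-sets we have $cr^{-\alpha}\leq Z\leq Cn^2$, and hence $|\Psi|\leq Cn^{2\alpha+2}$. Optional stopping completes the proof.
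\end{proof}

Two nearby anyons need not move towards each other, since their neighbours may exert forces of the same order. We deal with this by holding the pair still and letting the neighbours leave one at a time.

\begin{proof}[Proof of Lemma~\ref{lem:collision}]
Let $\Lambda=\lceil(\log n)^2\rceil$ and $T=2(2\Lambda+1)^4$, and write $S(x)=x+[-\Lambda,\Lambda]^2$. The outer vertex boundary of $S(x)$ has $8\Lambda+4$ sites. We say that $A$ is \emph{overfull} if $|A\cap S(x_0)|>8\Lambda+5$ for some $x_0\in A$, and in that case we fix such an $x_0$. Otherwise we fix distinct $x_0,x_1\in A$ at distance at most $d_0$. In both cases write $S=S(x_0)$.

Call an anyon \emph{near} if it starts within distance $\Lambda^{\alpha+7}$ of $x_0$, and \emph{far} otherwise. For at most $T$ rounds we will prescribe the coins of the near anyons as a function of the past. These prescriptions are all followed with probability at least $2^{-C\Lambda^{2\alpha+14}T}$, so it suffices to show that following them produces an annihilation. Suppose for a contradiction that they are followed and no annihilation occurs.

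Each far anyon moves a distance of at most $T$. Since $\alpha\geq1$, returning all the far anyons to their initial positions changes the gain $\gamma_x(e)$ of an anyon $x\in S$ by at most
\begin{equation}\label{eq:far}
CT\sum_{z\in\Z^2:\,|z|\geq\Lambda^{\alpha+7}}|z|^{-3}\leq C\Lambda^{-\alpha-3}.
\end{equation}

\emph{Clearing the square.} Choose an anyon in $S$ other than $x_0$. Prescribe that it hops in every round until it leaves $S$, and that all other near anyons stay still. Let $U=\sum_y\Phi(\cdot-y)$, where $y$ ranges over the current positions of the other near anyons and the initial positions of the far anyons. This function is fixed while the chosen anyon moves. By \eqref{eq:far} and the term $y=x_0$ in \eqref{eq:gain}, each hop increases the value of $U$ at the chosen anyon by at least
\[
c\Lambda^{-\alpha-2}-\eps-C\Lambda^{-\alpha-3}>0.
\]
The anyon thus never revisits a site, and reaches the outer boundary of $S$ within $(2\Lambda+1)^2$ rounds.

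We do this in turn for every anyon in $S$ other than $x_0$ and, if it is defined, $x_1$. This takes at most $T/2$ rounds. If $A$ is overfull, it places more than $8\Lambda+4$ anyons on the outer boundary, which is the required contradiction.

\emph{Merging the pair.} Suppose that $A$ is not overfull. Then for each $\rho\geq\Lambda$ there were initially at most $\min\{n,C\rho^2/\Lambda\}$ anyons within distance $\rho$ of $x_0$. Summing over dyadic values of $\rho$ gives $\sum_{y\in A\setminus S}|y-x_0|^{-2}\leq C\Lambda^{-1}\log n$. After the clearing, the anyons other than $x_0$ and $x_1$ therefore contribute at most
\[
C\Lambda\cdot\Lambda^{-2}+C\Lambda^{-1}\log n+C\Lambda^{-\alpha-3}\leq\frac{C}{\log n}
\]
in absolute value to each gain $\gamma_x(e)$ with $|x-x_0|\leq\Lambda/2$. The three terms come from the cleared anyons, the initial positions of the remaining anyons, and \eqref{eq:far}.

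The set $J=\{z:\Phi(z)\geq\min_{|z'|\leq d_0}\Phi(z')\}$ is finite and does not depend on $n$. By (P2), $\max_e\Phi(z+e)-\Phi(z)\geq c$ on $J\setminus\{0\}$. Now prescribe that $x_1$ is the only near anyon to hop. For large $n$, every hop strictly increases $\Phi(x_1-x_0)$, so $x_1-x_0$ stays in $J$ and never repeats a value. Thus $x_1$ reaches $x_0$ within $|J|\leq T/2$ rounds, which is again a contradiction.
\end{proof}

\section{The multiscale analysis}\label{sec:multiscale}

We prove Theorems~\ref{thm:main} and~\ref{thm:power} together. Let $\Phi$ be the appropriate potential from Lemma~\ref{lem:regular}, so that $\alpha=D-2$ for the automaton, and let $m$ be as in Proposition~\ref{prop:erosion}. Let $k_0$ be a large integer; the constants $c$ and $C$ below do not depend on it. Set $\ell_0=1$ and, for $k\geq0$,
\[
n_k=2^{k+k_0},\qquad h_k=2^{(k+k_0)^{m+1}},\qquad s_k=h_k^2\ell_k,\qquad\ell_{k+1}=h_ks_k,\qquad R_k=h_k\ell_{k+1}.
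\]
Note that $\log R_k\leq C(k+k_0)^{m+2}$, and that $h_k$ exceeds any fixed power of $\exp[(\log n_k)^m]$ for all $k$ once $k_0$ is large.

\textbf{Stage $k$} consists of the rounds $\ell_k\leq t<\ell_{k+1}$. We only consider stages with $R_k\leq M$, where $M=L^{1/(2\kappa+2)}$ in Theorem~\ref{thm:main}(i), $M=v^{1/6}$ in Theorem~\ref{thm:main}(ii), and $M=\sqrt L$ in Theorem~\ref{thm:power}.

\subsection{Clusters and their weights}

We identify edges with their midpoints and take balls in the supremum metric on $\T$. Label each initial anyon by an incident edge of $E$. Anyons keep their labels as they hop, and when an odd number of them meet we retain any one. Each edge labels at most two anyons, and an anyon in $A_t$ is within distance $t$ of its label.

We recursively define sets $E=E_0\supseteq E_1\supseteq\cdots$ and a partition of each $E_k$ into \textbf{$k$-clusters}. The $0$-clusters are the single edges of $E$. During the construction some edges $f$ receive \textbf{marks} $(f,j)$. The \textbf{weight} of a cluster is its number of edges plus $2^j$ for each mark $(f,j)$ that it carries.

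Suppose the $k$-clusters have been defined. A ball $B$ of radius $\rho\geq R_k$ centred at an edge of $E_k$ is \textbf{crowded} if
\[
\rho=R_k\qquad\text{or}\qquad|E_k\cap B|\geq2^k(\rho/R_k)^2.
\]
Two distinct $k$-clusters are adjacent if some crowded ball meets both. A $k$-cluster is a \textbf{candidate} if it is adjacent to no other and has weight less than $2^{k+1}$. At the end of stage $k$ we do the following:
\begin{enumerate}
\item We delete each candidate whose edges label no anyon of $A_{\ell_{k+1}}$.
\item We give each remaining candidate a single mark $(f,k)$, where $f$ is its first edge in some fixed order.
\item We merge the surviving clusters along the connected components of the adjacency relation to form the $(k+1)$-clusters.
\end{enumerate}
The $k$-clusters are determined by the history before round $\ell_k$. By induction, every $k$-cluster has weight at least $2^k$, and from round $\ell_k$ onwards every anyon has its label in $E_k$.

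\begin{lem}\label{lem:tree}
There is an absolute constant $C_1$ such that every $k$-cluster of weight $w$ is contained in the set of nodes of a tree of the following kind. The nodes are edges of $\T$, with repetitions allowed. Each link has a level $j<k$, links of level $j$ have length at most $3R_j$, and there are at most $C_1w2^{-j}$ links of level $j$.
\end{lem}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Weights add under merging and otherwise only increase. It therefore suffices to consider a $(k+1)$-cluster $K$ of weight $w$, formed from $q\leq w2^{-k}$ many $k$-clusters, and to join these using at most $C_1w2^{-k}$ links of level $k$.

Choose $q-1$ crowded balls witnessing a spanning tree of the adjacency relation. All edges of $E_k$ in these balls belong to $K$. Fix a maximal $R_k$-separated set $\mathcal N$ of edges of $\T$. Two edges in a chosen ball $B$ can be joined by a chain of points of $\mathcal N\cap3B$ with steps of length at most $3R_k$. It is thus enough to show that the dilates $3B$ together contain $O(w2^{-k})$ points of $\mathcal N$.

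The balls of radius $R_k$ account for $O(q)$ points. By the Vitali covering lemma, the other balls have a disjoint subfamily such that each of their dilates $3B$ lies in $5B'$ for some $B'$ in the subfamily. If $B'$ has radius $\rho$, then $|\mathcal N\cap5B'|\leq C(\rho/R_k)^2\leq C2^{-k}|K\cap B'|$. Summing over the subfamily proves the claim.
\end{proof}

We record some consequences for a candidate $K$ at stage $k$. By Lemma~\ref{lem:tree}, its diameter is at most $C2^kR_{k-1}\leq s_k$ (and is zero if $k=0$). It lies at distance greater than $R_k>2\ell_{k+1}$ from $E_k\setminus K$. It also lies at distance greater than $R_i>2\ell_{i+1}$ from each cluster deleted at a stage $i<k$, whose anyons are gone by round $\ell_{i+1}$.

It follows that $K$ shares no endpoint with the rest of $E$, and that the anyons labelled by $K$ meet no other anyons up to the end of stage $k$. These anyons are therefore the odd-degree vertices of the sum of $K$ and the edges they have crossed. In particular, at round $s_k$ they form an $(n_k,3s_k)$-set, after lifting to $\Z^2$. If $K$ is deleted, this sum is a cycle contained in a ball of radius $2\ell_{k+1}<L/4$, and so is a sum of faces. Hence
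\begin{equation}\label{eq:success}
E_k=\emptyset\quad\Longrightarrow\quad\text{the error is corrected by round }\ell_k.
\end{equation}

\subsection{Field estimates}

\begin{lem}\label{lem:field}
Let $K$ be a candidate at stage $k$. If $k_0$ is sufficiently large, then during the rounds $s_k\leq t<\ell_{k+1}$ the anyons labelled by $K$ perform an $\eps_k$-ascent, where $\eps_k=n_k^{-2}(3s_k)^{-\alpha-1}$.
\end{lem}

\begin{proof}
Fix such a round $t$, an anyon $x$ labelled by $K$, and two directions $e,e'$. Computing gains from the anyons of $K$ alone, it suffices to prove that
\begin{equation}\label{eq:goal}
\bigl|\phi_t(x+e)-\phi_t(x+e')-\gamma_x(e)+\gamma_x(e')\bigr|\leq C2^k(\log\ell_{k+1})\,h_k^{-c}\,s_k^{-\alpha-1},
\end{equation}
since the right side is at most $\eps_k$ when $k_0$ is large. We will use the following bound, obtained by summing over dyadic annuli: if $\beta>2$ and a set $\mathcal Y$ has at most $\sigma\rho^2$ points within distance $\rho$ of $x$ for every $\rho\geq\rho_0$, then
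\begin{equation}\label{eq:sum}
\sum_{y\in\mathcal Y}(\rho_0+|x-y|)^{-\beta}\leq C_\beta\,\sigma\rho_0^{2-\beta}.
\end{equation}

Call an anyon \emph{external} if its label is in $E_k\setminus K$. No crowded ball centred in $K$ meets $E_k\setminus K$. Consequently, in every round up to $t$, there are no external anyons within distance $R_k/2$ of $x$, and there are at most $C2^k(\rho/R_k)^2$ within any distance $\rho$.

For the power-law decoder, the anyons of $K$ contribute exactly $\gamma_x(e)-\gamma_x(e')$ to $\phi_t(x+e)-\phi_t(x+e')$, since $\Phi(e)=\Phi(e')$. All other anyons in $A_t$ are external. They contribute at most $C2^kR_k^{-\alpha-1}$, by \eqref{eq:sum} with $\beta=\alpha+1>2$. This proves \eqref{eq:goal}.

For the automaton, let $N_t=v_1+\cdots+v_t$. Then
\[
\phi_t=\sum_{j=0}^{N_t-1}\mathsf P^j\mathbf 1_{A_{t(j)}},
\]
where $t(j)$ is the round containing the $(N_t-j)$th field update. We call $j$ the \emph{age}, and note that $t(j)=t$ exactly when $j<v_t$. Our choice of $M$ ensures that $N_t<L/4$, so the kernel on the torus may be replaced by $p_j$. The gradient estimate $|p_j(z+e)-p_j(z)|\leq Cj^{-(D+1)/2}\exp(-c|z|^2/j)$ of \cite[Theorem 5.1]{HSC} gives
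\begin{equation}\label{eq:kernel}
|p_j(z+e)-p_j(z+e')|\leq C\bigl(1+\sqrt j+|z|\bigr)^{-D-1}.
\end{equation}
We split the sources according to their labels, recalling that $\alpha+1=D-1$.

\begin{enumerate}
\item \emph{Anyons of $K$.}The quantity $\gamma_x(e)-\gamma_x(e')$ is what the current anyons of $K$ would contribute had they been in place at every age $j\geq0$. Only ages $j\geq v_t$ create a discrepancy, and by \eqref{eq:kernel} it is at most $C2^kv_t^{-(D-1)/2}$. In case (i) we have $v_t\geq s_k^2h_k^{\kappa-2}$, and in case (ii) we have $v_t\geq R_k^6$. Either way the discrepancy is bounded as in \eqref{eq:goal}.

\item \emph{External anyons.}
By \eqref{eq:kernel} and \eqref{eq:sum} with $\rho_0=R_k+\sqrt j$, their contribution is at most
\[
C2^kR_k^{-2}\sum_{j<N_t}(R_k+\sqrt j)^{1-D}.
\]
This is at most $C2^kR_k^{1-D}$ if $D\geq4$, and at most $C2^kR_k^{-2}\log N_t\leq C2^kR_k^{-2}\log\ell_{k+1}$ if $D=3$. Since $R_k=h_k^2s_k$, both bounds suffice.

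\item \emph{Anyons of deleted clusters.}
These have age at least $v_t$. In case (ii) we use only that each site holds at most one anyon. By \eqref{eq:sum} the contribution is then at most
\[
C\sum_{j\geq v}j^{(1-D)/2}\leq Cv^{(3-D)/2}\leq CR_k^{9-3D}\leq CR_k^{1-D},
\]
where we used that $D\geq4$.

In case (i), consider the clusters deleted at a stage $i<k$. They are $R_i$-separated, so in any round their anyons number at most $C2^i(\rho/R_i)^2$ within each distance $\rho\geq R_i$ of $x$. These anyons act as sources for at most $2\ell_{i+1}^{\kappa+1}$ ages $j$. Since $\ell_{i+1}\leq t/2$, each such age satisfies $j\geq ct^{\kappa+1}$, and also $\sqrt j\geq t\geq R_i$. Applying \eqref{eq:sum} with $\rho_0=\sqrt j$ bounds their contribution by
\[
C\ell_{i+1}^{\kappa+1}\,2^iR_i^{-2}\,t^{-(\kappa+1)(D-1)/2}\leq C2^ih_i^{-2}\,(\ell_k/t)^{\kappa-1}\,t^{1-D}.
\]
The sum over $i<k$ is at most $Ch_k^{-2}s_k^{1-D}$.
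\end{enumerate}
Adding the three estimates proves \eqref{eq:goal}.
\end{proof}

Different candidates feel each other's fields, so their evolutions are not independent. Nevertheless, their failure probabilities satisfy a product bound.

\begin{lem}\label{lem:marks}
Conditionally on the history before round $\ell_k$, any $q$ distinct candidates all receive a mark at stage $k$ with probability at most $e^{-qn_k}$.
\end{lem}

\begin{proof}
For finite $A\subseteq\Z^2$ let $u_0(A)=\mathbf 1(A\neq\emptyset)$. Let $u_{j+1}(A)$ be the maximum of $\E u_j(A')$ over the finitely many choices of directions allowed in an $\eps_k$-ascent, where $A'$ is the set after one round. Thus $u_j(A)$ is the largest probability with which an $\eps_k$-ascent from $A$ can survive $j$ rounds. For large $k_0$ the pair $(n,r)=(n_k,3s_k)$ satisfies \eqref{eq:standing}, and $\ell_{k+1}-s_k\geq3s_k\exp[(\log n_k)^m]$. Proposition~\ref{prop:erosion} therefore gives $u_{\ell_{k+1}-s_k}\leq e^{-n_k}$ on $(n_k,3s_k)$-sets.

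Let $A_t^1,\ldots,A_t^q$ be the anyons of the given candidates. In each round these sets use disjoint collections of fresh coins. By Lemma~\ref{lem:field}, the product $\prod_{i=1}^qu_{\ell_{k+1}-t}(A_t^i)$ is therefore a supermartingale for $s_k\leq t\leq\ell_{k+1}$. Its initial value is at most $e^{-qn_k}$, and its final value is the indicator of the event in question.
\end{proof}

\subsection{Counting clusters}

\begin{prop}\label{prop:decay}
If $k_0$ is sufficiently large and the error is $p_0$-bounded with $p_0=\exp(-2^{k_0})$, then $\P(E_k\neq\emptyset)\leq L^2\exp(-2^k)$ for every $k\geq1$ with $R_{k-1}\leq M$.
\end{prop}

\begin{proof}
Consider a deterministic set of edges $F$ together with a set of marks $\mathcal M$ on $F$, of total weight $w$. Marks placed at the same stage belong to distinct candidates. Applying Lemma~\ref{lem:marks} one stage at a time, the probability that $F\subseteq E$ and that every mark of $\mathcal M$ is placed is at most
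\begin{equation}\label{eq:witness}
p_0^{|F|}\prod_{(f,j)\in\mathcal M}e^{-n_j}=p_0^{w}.
\end{equation}

We now count the pairs $(F,\mathcal M)$ that can arise as a cluster of weight $w$. The tree in Lemma~\ref{lem:tree} has at most $2C_1w$ links. There are $2L^2$ choices for its root and at most $e^{Cw}$ choices for its shape as an ordered rooted tree. Give a link of level $j$ the score $(C2^jR_j^2)^{-1}$, with $C$ large enough that the scores sum to at most one over all choices of the level and of the position of the child node. For a fixed root and shape, the products of the scores then sum to at most one over all trees. It follows that the number of trees with this root and shape that obey the bounds of Lemma~\ref{lem:tree} is at most
\[
\prod_{j\geq0}(C2^jR_j^2)^{C_1w2^{-j}}\leq\exp\bigl(Ck_0^{m+2}w\bigr).
\]
Given the tree, there are at most $e^{Cw}$ choices for the subset $F$ of its nodes. Given $F$, the number of choices for $\mathcal M$ is at most $2^w\prod_{f\in F}\prod_{j\geq0}(1+2^{-2^j})\leq4^w$.

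Every $k$-cluster has weight at least $2^k$, so \eqref{eq:witness} yields
\[
\P(E_k\neq\emptyset)\leq2L^2\sum_{w\geq2^k}\exp\bigl[(Ck_0^{m+2}-2^{k_0})w\bigr].
\]
The claim follows by taking $k_0$ large enough that $2^{k_0}\geq Ck_0^{m+2}+2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:power}]
Fix $k_0$ and $p_0$ as in Proposition~\ref{prop:decay}. Given $\ell_1\leq t\leq\sqrt M$, let $k$ be maximal such that $\ell_k\leq t$. Then $R_{k-1}\leq\ell_k^2\leq M$. By \eqref{eq:success} and Proposition~\ref{prop:decay}, the error is corrected by round $t$ with probability at least $1-L^2\exp(-2^k)$. Since $\log t\leq\log\ell_{k+1}\leq C(k+k_0)^{m+2}$, we have $2^k\geq\exp[(\log t)^{1/(m+3)}]$ for all sufficiently large $t$. Finally, $\sqrt M$ is a fixed positive power of $L$, or of $v$ in case (ii). Thus \eqref{eq:main} holds in the stated ranges once $a$ is small enough.
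\end{proof}

\end{document}
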